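\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\title{Sharp conditions for the discrete maximum principle of a fourth order finite difference scheme for a generalized Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fourth order finite difference form of the $Q^2$ spectral element method for convection-diffusion and generalized Allen-Cahn equations, with first order implicit explicit time stepping. Shen and Zhang gave sufficient conditions for its discrete maximum principle in one and two dimensions. We determine exactly the time steps and cell P\'eclet numbers for which the principle holds on all uniform meshes and for all velocity fields. The answer is one explicit inequality in each of the dimensions one, two and three. In dimension four and higher no time step is admissible. We also find the exact conditions for constant velocity fields, and show that they persist for smooth fields up to an explicit error term. In two dimensions these allow the same P\'eclet range as the second order centered scheme.
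\end{abstract}

\section{Introduction}

This paper is concerned with the discrete maximum principle for the generalized Allen-Cahn equation
\begin{equation}\label{ac}
\phi_t+\mathbf u\cdot\nabla\phi=\mu\Delta\phi-\frac{F'(\phi)}{\varepsilon}\quad\text{in }\Omega\subset\mathbb R^d,
\end{equation}
with constants $\mu,\varepsilon>0$, a given velocity $\mathbf u=(u_1,\dots,u_d)$, and a double well energy $F$ with minima at $\pm\beta$. A numerical solution should stay in $[-\beta,\beta]$, above all when $F$ is logarithmic. A standard time discretization is the stabilized implicit explicit (IMEX) scheme
\begin{equation}\label{imex}
\frac{\phi^{n+1}-\phi^n}{\Delta t}+S(\phi^{n+1}-\phi^n)+\mathbf u^{n+1}\cdot\nabla\phi^{n+1}
=\mu\Delta\phi^{n+1}-\frac{F'(\phi^n)}{\varepsilon},\qquad S\ge0 .
\end{equation}
The main issue is whether the matrix of its implicit part is \emph{monotone}, that is, has an entrywise nonnegative inverse. Take $S=0$ for now, let $h$ be the grid spacing, and put
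\[
c=\frac{h^2}{\mu\Delta t},\qquad a=\frac{h}{2\mu}\max_k\|u_k\|_\infty .
\]
We call $a$ the cell P\'eclet number.

Second order differences lead to M-matrices, for which bound preservation was studied in \cite{STY}. The centered scheme is monotone whenever $a\le1$. High order schemes usually have positive off-diagonal entries, and much less is known for them; see \cite{HM,Vej}. The $Q^2$ spectral element method is a fourth order finite difference scheme \cite{LZ2,LAZ}. Li and Zhang \cite{LZ1} proved its monotonicity for diffusion operators by Lorenz's factorization into M-matrices \cite{Lorenz}. Shen and Zhang \cite{SZ} included convection. Their main theorem gives monotonicity in two dimensions if
\begin{equation}\label{SZ}
c\le\frac{\frac52-11a-8a^2}{1+2a},
\end{equation}
which requires $\mu\Delta t/h^2\ge\frac25$ and $a<0.199$. Lorenz's method has since been applied to Fokker-Planck equations \cite{HZ,LGZ}, to quasi-uniform meshes \cite{CZ2}, and to the $Q^3$ Laplacian \cite{CZ3}. These works give sufficient conditions in one or two dimensions. An extension to three dimensions is asserted without proof in \cite{SZ,CZ3}, but Lorenz's condition fails for the three-dimensional matrix; see Remark \ref{rmk-lorenz}.

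Our purpose is to replace \eqref{SZ} by a necessary and sufficient condition, in every dimension. In two dimensions, the scheme is monotone on every mesh, for every velocity field with cell P\'eclet number at most $a<1$, if and only if
\begin{equation}\label{sharp2}
8(1-a)\left[\frac{1-a}{c+\frac{11}2-\frac{8(1-a)}{c+4}}+\frac{2a}{c+\frac{11}2-\frac{4(1-a)}{c+4}}\right]\ge1+2a .
\end{equation}
For $\mathbf u=0$ this says $\mu\Delta t/h^2\ge(\sqrt{33}+1)/24\approx0.281$. For $a=\frac16$, where \eqref{SZ} asks for $\mu\Delta t/h^2\ge3$, the value $\frac57$ is enough. Theorem \ref{thm-main} also gives the exact condition in three dimensions, and shows that monotonicity is lost for $d\ge4$.

The extremal velocity for \eqref{sharp2} oscillates on the scale of the grid. For resolved velocities much more is true. Theorem \ref{thm-smooth} gives the exact condition for constant fields and extends it to smooth ones. In particular, the two-dimensional scheme is monotone if
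\begin{equation}\label{simple}
a\le1,\qquad \frac{h^2}{\mu}\Big(\frac1{\Delta t}+\frac92|\mathbf u|_1\Big)\le\frac52,
\qquad\text{where }|\mathbf u|_1=\max_k\sup_\Omega\sum_j|\partial_ju_k| .
\end{equation}
Neither the constant $1$ nor the constant $\frac52$ in \eqref{simple} can be increased.

The proofs use no factorization. We solve the scheme on the union of the cells containing a given node. There all positive off-diagonal entries point to the boundary, so the interior matrix is an M-matrix and the worst velocity can be found exactly. The passage from macroelements to the whole mesh is a known idea, developed for linear elements by Dr\u{a}g\u{a}nescu and Scott \cite{DS}. What is new here is the exact solution of the local problems.

The plan is the following. Section \ref{sec-scheme} recalls the scheme, and Section \ref{sec-mono} proves the conditions for monotonicity. Section \ref{sec-ac} derives the exact range of bound-preserving time steps for \eqref{ac}. Section \ref{sec-remark} contains concluding remarks.

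\section{The fourth order finite difference scheme}\label{sec-scheme}

We label the grid point $hx$ by $x\in\mathbb Z^d$ and call it a \emph{node}. The \emph{cells} are the cubes $\prod_k[2m_k,2m_k+2]$, $m\in\mathbb Z^d$, and a \emph{mesh} is a finite union of cells. A node of a mesh is \emph{interior} if all cells containing it belong to the mesh, and is a \emph{boundary node} otherwise. A \emph{knot} is a node with all coordinates even.

Fix a node $x$ and a direction $k$, and write $\phi_j=\phi(x+je_k)$. The $Q^2$ element with $3$-point Gauss-Lobatto quadrature gives the following differences \cite[Section 2]{SZ}:
\begin{align*}
D_k\phi&=\frac{\phi_1-\phi_{-1}}{2h}, & D_{kk}\phi&=\frac{\phi_{-1}-2\phi_0+\phi_1}{h^2}, && x_k\text{ odd},\\
D_k\phi&=\frac{\phi_{-2}-4\phi_{-1}+4\phi_1-\phi_2}{4h}, & D_{kk}\phi&=-\frac{\phi_{-2}-8\phi_{-1}+14\phi_0-8\phi_1+\phi_2}{4h^2}, && x_k\text{ even}.
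\end{align*}
Only the values of $\mathbf u$ at interior nodes enter the scheme. We set
\[
b_k(x)=\frac{hu_k(hx)}{2\mu},\qquad \|b\|=\max_{k,\ x\text{ interior}}|b_k(x)| .
\]

\begin{rmk}\label{rmk-div}
None of our sufficient conditions uses $\nabla\cdot\mathbf u=0$. For $d\ge2$, imposing it does not affect necessity either, because any nodal values can be interpolated by a smooth incompressible field. Indeed, given a vector $v$, take a unit vector $w\perp v$ and a smooth function $\chi$ of small support, equal to $w\cdot x$ near $0$. Then $v\,\partial_w\chi-w\,\partial_v\chi$ is divergence free and equals $v$ near $0$. Add one such field for each node.
\end{rmk}

\section{Monotonicity and discrete maximum principle}\label{sec-mono}

\subsection{Backward Euler time discretization}

Define the matrix $\bar L$ by
\[
\bar L\phi=\phi+\Delta t\sum_k(u_kD_k\phi-\mu D_{kk}\phi)\ \text{ at interior nodes},\qquad \bar L\phi=\phi\ \text{ at boundary nodes}.
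\]
A backward Euler step solves $\bar L\phi^{n+1}=\phi^n$ at interior nodes and $\bar L\phi^{n+1}=g^{n+1}$ at boundary nodes, where $g$ is the Dirichlet datum. As in \cite{SZ}, the scheme is \emph{monotone} if $\bar L$ is invertible and $\bar L^{-1}\ge0$. Since $\bar L\mathbf 1=\mathbf 1$, this is equivalent to the discrete maximum principle: $\phi^{n+1}$ always lies between the minimum and the maximum of the data.

Let $c=h^2/(\mu\Delta t)>0$. The interior rows of $c\bar L$ form a matrix
\[
A=\operatorname{diag}(r)-N+P,\qquad A\mathbf 1=c\mathbf 1 .
\]
At a node with $m$ odd coordinates, $r(x)=r_m:=c+\frac72(d-m)+2m$. The only nonzero entries of $N$ and $P$ are, for $\sigma=\pm1$,
\begin{align*}
N(x,x+\sigma e_k)&=1-\sigma b_k(x), &&&& x_k\text{ odd},\\
N(x,x+\sigma e_k)&=2(1-\sigma b_k(x)), & P(x,x+2\sigma e_k)&=\tfrac14(1-2\sigma b_k(x)), && x_k\text{ even}.
\end{align*}
If $\|b\|\le1$, then $N\ge0$.

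\subsection{M-matrices on stars}

We use the following standard facts \cite[Chapter 6]{BP}. A matrix $B$ with nonpositive off-diagonal entries is a nonsingular M-matrix if $Bv>0$ for some vector $v>0$. In that case its principal submatrices and their Schur complements are nonsingular M-matrices. Moreover $B^{-1}\ge0$ is given by the convergent Neumann series about the diagonal part of $B$.

The \emph{star} of an interior node $z$ is the mesh formed by the cells containing $z$. Its set of interior nodes is
\[
I(z)=\{x:\ x_k=z_k\text{ if $z_k$ is odd},\ \ |x_k-z_k|\le1\text{ if $z_k$ is even}\}.
\]
Note that $I(x)\subset I(z)$ for $x\in I(z)$. No entry of $P$ joins two nodes of $I(z)$. Hence the restriction $B_z$ of $A$ to $I(z)\times I(z)$ equals that of $\operatorname{diag}(r)-N$. We measure the local variation of the velocity by
\begin{equation}\label{delta}
\delta=\max\{|b_k(x)-b_k(z)|:\ z\text{ interior},\ x\in I(z),\ 1\le k\le d\}\le\frac{h^2}{2\mu}|\mathbf u|_1 .
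\end{equation}

\begin{lemma}\label{lem-M}
If $\|b\|<\frac34$, or if $\|b\|\le1$ and $\delta<\frac12$, then every $B_z$ is a nonsingular M-matrix.
\end{lemma}

\begin{proof}
A direction with $z_k$ odd contributes only $2$ to the diagonal of $B_z$. A direction with $z_k$ even contributes at $x$ the row with index $x_k-z_k\in\{-1,0,1\}$ of $T(b_k(x))$, where
\[
T(t)=\begin{pmatrix}2&-(1-t)&0\\-2(1+t)&\frac72&-2(1-t)\\0&-(1+t)&2\end{pmatrix}.
\]
Let $v(x)=\prod v_k(x_k-z_k)$, the product being over these even directions, with $v_k(0)=1$ and $v_k(\pm1)=\alpha\pm\bar b_k/2$. The entries of $T(t)v_k$ are
\[
2\alpha-1\pm(\bar b_k-t)\qquad\text{and}\qquad\tfrac72-4\alpha+2t\bar b_k .
\]
In the first case take $\bar b=0$ and $\frac12(1+\|b\|)<\alpha<\frac78$. In the second take $\bar b=b(z)$ and $\alpha=\frac34$, and use $t\bar b_k\ge-(t-\bar b_k)^2/4$. In both cases these entries are positive for $t=b_k(x)$, so $v>0$ and $B_zv>0$.
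\end{proof}

\subsection{A local condition for monotonicity}

Call $(z,y)$ a \emph{pair} if $z$ is interior and $y=z\pm2e_k$ for some $k$ with $z_k$ even. For a pair, define the sum over paths
\begin{equation}\label{J}
J(z,y)=\sum_{\ell\ge1}\ \sum_{x^1,\dots,x^\ell\in I(z)\setminus\{z\}}
\frac{N(z,x^1)N(x^1,x^2)\cdots N(x^\ell,y)}{r(x^1)\cdots r(x^\ell)} .
\end{equation}

\begin{theorem}\label{thm-local}
Assume that $\|b\|\le1$ and that every $B_z$ is a nonsingular M-matrix. If
\begin{equation}\label{local}
J(z,y)\ge P(z,y)\qquad\text{for all pairs }(z,y),
\end{equation}
then the scheme is monotone on the mesh and on each of its submeshes. If the inequality fails for a pair $(z,y)$, then the scheme is not monotone on the star of $z$.
\end{theorem}

\begin{proof}
Fix an interior node $p$. For $y\notin I(p)$, let $H(\cdot,y)=-B_p^{-1}A(\cdot,y)$, a vector indexed by $I(p)$. It is the solution on the star of $p$ with zero source and unit boundary datum at $y$. If $P(\cdot,y)$ vanishes on $I(p)$, then $H(\cdot,y)=B_p^{-1}N(\cdot,y)\ge0$.

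Otherwise there is exactly one $z\in I(p)$ such that $(z,y)$ is a pair. Put $I'=I(p)\setminus\{z\}$, and let $B'$ be the restriction of $B_p$ to $I'$. Eliminating the unknowns in $I'$ gives
\begin{equation}\label{schur}
s_z\,H(z,y)=N(z,I')(B')^{-1}N(I',y)-P(z,y),
\end{equation}
where $s_z=1/B_p^{-1}(z,z)>0$ is the Schur complement. By the Neumann series, the first term on the right is the sum \eqref{J} taken over paths in $I'$. Since $I(z)\subset I(p)$, it is at least $J(z,y)$, with equality when $p=z$. The case $p=z$ proves the last assertion. Under \eqref{local} we get $H(z,y)\ge0$, and then
\[
H(I',y)=(B')^{-1}\big[N(I',y)+N(I',z)H(z,y)\big]\ge0 .
\]

Thus \eqref{local} gives $H\ge0$ on every star. Suppose that $\bar L\phi\ge0$ and that $\phi$ has a negative minimum, necessarily at an interior node $p$. The equations on $I(p)$ yield
\[
\phi(p)=\sum_{x\in I(p)}B_p^{-1}(p,x)(A\phi)(x)+\sum_yH(p,y)\phi(y)\ge\phi(p)\sum_yH(p,y).
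\]
The same identity for the constant $1$ shows that $\sum_yH(p,y)=1-c\sum_xB_p^{-1}(p,x)<1$. This is a contradiction. So $\bar L\phi\ge0$ implies $\phi\ge0$, which means that $\bar L$ is invertible and $\bar L^{-1}\ge0$. The argument applies equally to a submesh.
\end{proof}

\begin{rmk}\label{rmk-lorenz}
Lorenz's condition, as used in \cite{LZ1,SZ}, requires each positive off-diagonal entry to be dominated by paths of two steps along negative entries. For $b=0$ this retains only the term $\ell=1$ of \eqref{J}. At a knot in three dimensions it would require $\frac14\le\frac2{c+9}$, which is false for every $c\ge0$ and every splitting. The longer paths are therefore essential.
\end{rmk}

We will use two reductions.
\begin{itemize}
\item[(R1)] If $z$ has $j$ even coordinates, then $J(z,y)$ is the path sum of a knot in dimension $j$, with $c$ replaced by $c+2(d-j)$.
\item[(R2)] For a knot we may take $z=0$ and $y=-2e_1$, after translating, permuting and reflecting the coordinates. Then $4P(z,y)=1+2b_1(0)$.
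\end{itemize}

\subsection{Verification of the local condition: arbitrary velocity fields}

Let $0\le a\le1$ and $\theta=1-a$. Define $X_d(a,c)=\xi_1$ and $Y_d(a,c)=U_0$ by the tridiagonal systems
\begin{align}
r_m\xi_m&=4(d-m)\xi_{m+1}+m\theta\xi_{m-1}+\mathbf 1_{m=1}, && 1\le m\le d,\quad \xi_0=0,\label{xi}\\
r_{m+1}U_m&=4(d-1-m)U_{m+1}+m\theta U_{m-1}+\mathbf 1_{m=0}, && 0\le m\le d-1.\label{U}
\end{align}
Both have nonsingular M-matrices, as the vector $v_m=(3/4)^m$ shows. Explicitly, $X_1=Y_1=1/(c+2)$ and
\begin{align*}
\frac1{X_2}&=c+\frac{11}2-\frac{8\theta}{c+4}, & \frac1{Y_2}&=c+\frac{11}2-\frac{4\theta}{c+4},\\
\frac1{X_3}&=c+9-\frac{16\theta}{c+\frac{15}2-\frac{12\theta}{c+6}}, & \frac1{Y_3}&=c+9-\frac{8\theta}{c+\frac{15}2-\frac{8\theta}{c+6}} .
\end{align*}
Set
\begin{equation}\label{K}
K_d(a,c)=8(1-a)\big[(1-a)X_d(a,c)+2aY_d(a,c)\big]-(1+2a).
\end{equation}

\subsubsection{The extremal velocity field at a knot}

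\begin{lemma}\label{lem-knot}
Let $0\le a<\frac34$, and let $(z,y)$ be a pair with $z$ a knot. Then $J(z,y)\ge P(z,y)$ for all fields with $\|b\|\le a$ if and only if $K_d(a,c)\ge0$.
\end{lemma}

\begin{proof}
Use (R2), and let $I'=\{-1,0,1\}^d\setminus\{0\}$. Let $\psi$ solve
\begin{equation}\label{psi}
r(x)\psi(x)=\sum_{x'}N(x,x')\psi(x'),\qquad x\in I',
\end{equation}
with $\psi(y)=1$ and $\psi=0$ at all other nodes outside $I'$, including $0$. By Lemma \ref{lem-M}, $\psi$ is unique and nonnegative, and $J(0,y)=\sum_xN(0,x)\psi(x)$.

\emph{Step 1: a candidate.} Define a field $b^*$ on $I'$ by
\[
b_k^*(x)=-ax_k,\qquad\text{except that }\ b_1^*(x)=-a\ \text{ if $x_1=0$ or $x=-e_1$}.
\]
By uniqueness, its solution $\psi^*$ is invariant under permutations and sign changes of $x_2,\dots,x_d$. Denote by $W_m$, $M_m$, $E_m$ the values of $\psi^*$ for $x_1=-1,0,1$ respectively, when $m$ of the other coordinates are nonzero. For $0\le m\le d-1$ put
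\[
(Qv)_m=\big(\tfrac72(d-1-m)+2m\big)v_m-4(d-1-m)v_{m+1}-m\theta v_{m-1}.
\]
Then \eqref{psi} becomes
\begin{gather*}
(c+2+Q)W=\theta M+\theta\mathbf 1_{m=0},\qquad (c+2+Q)E=\theta M,\\
M_0=0,\qquad \big((c+\tfrac72+Q)M\big)_m=2\theta W_m+2(2-\theta)E_m\quad(m\ge1).
\end{gather*}
Subtracting the first two equations and comparing with \eqref{U} gives
\begin{equation}\label{WE}
W-E=\theta U\ge0 .
\end{equation}

\emph{Step 2: the candidate is minimal.} For $x\in I'$, the coefficient of $b_k(x)$ in $\sum_{x'}N(x,x')\psi^*(x')$ is a positive multiple of $\psi^*(x-e_k)-\psi^*(x+e_k)$. This difference has the following signs:
\begin{itemize}
\item it equals $1$ if $x=-e_1$ and $k=1$;
\item it is zero or has the sign of $x_k$ in all other cases with $x_k=\pm1$;
\item it is nonnegative if $x_k=0$ and $k=1$, by \eqref{WE};
\item it is zero if $x_k=0$ and $k\ge2$, by symmetry.
\end{itemize}
In each case $b_k^*(x)$ minimizes the sum over $|b_k(x)|\le a$. Hence $\psi^*$ is a subsolution of \eqref{psi} for every field with $\|b\|\le a$, and the M-matrix property gives $\psi\ge\psi^*$. With $t=b_1(0)$ it follows that
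\[
J(0,y)\ge J^*(t):=2(1+t)W_0+2(1-t)E_0+4(d-1)M_1,
\]
with equality if $b=b^*$ on $I'$.

\emph{Step 3: evaluation.} Put $V=\frac\theta2W+(1-\frac\theta2)E$. Define $\zeta$ on $\{0,1\}^d$ by $\zeta(x)=M_m$ if $x_1=0$ and $\zeta(x)=V_m$ if $x_1=1$, where $m=x_2+\dots+x_d$. By Step 1, $\zeta(0)=0$ and, for $x\ne0$,
\[
r(x)\zeta(x)=4\sum_{k:\,x_k=0}\zeta(x+e_k)+\theta\sum_{k:\,x_k=1}\zeta(x-e_k)+\frac{\theta^2}2\mathbf 1_{x=e_1}.
\]
The averages of $\zeta$ over the sets $\{x_1+\dots+x_d=m\}$ therefore solve \eqref{xi} with the source multiplied by $\theta^2/(2d)$. Thus $\sum_k\zeta(e_k)=\theta^2X_d/2$, and
\[
J^*(-a)=4\big(V_0+(d-1)M_1\big)=4\sum_k\zeta(e_k)=2\theta^2X_d .
\]
By \eqref{WE} the affine function $J^*$ has slope $2\theta Y_d$. So $\Lambda(t)=4J^*(t)-(1+2t)$ satisfies $\Lambda(a)=K_d(a,c)$. Also $\Lambda(-1)\ge1$. If $K_d\ge0$, then $\Lambda\ge0$ on $[-1,a]$, and $J\ge P$ for every field. If $K_d<0$, then $J<P$ for the field $b^*$ completed by $b(0)=ae_1$.
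\end{proof}

\subsubsection{The other nodes}

\begin{lemma}\label{lem-slice}
Let $d\in\{2,3\}$ and $0\le a\le1$. If $K_d(a,c)\ge0$, then $K_{d-1}(a,c+2)\ge0$.
\end{lemma}

\begin{proof}
Let $d=2$, $p=c+4$ and $\Gamma=8(1-a^2)/(1+2a)$. We must show that $\Gamma\ge p$. Since $Y_2\le X_2$, the hypothesis gives $\Gamma\ge1/X_2=p+\frac32-8\theta/p$. This suffices if $8\theta/p\le\frac32$. Otherwise $p<\frac{16}3\theta\le\Gamma$, because $(1+a)/(1+2a)\ge\frac23$.

Let $d=3$ and $p=c+6$. Then
\begin{align*}
\frac1{Y_3(a,c)}-\frac1{Y_2(a,c+2)}&=\frac32-\frac{8\theta}{p+\frac32-8\theta/p}+\frac{4\theta}p\ge\frac32-\frac{48}{37}>0,\\
\frac1{X_3(a,c)}-\frac1{X_2(a,c+2)}&=\frac32-\frac{16\theta}{p+\frac32-12\theta/p}+\frac{8\theta}p\ge\frac32-\theta\Big(\frac{16}{p-\frac12}-\frac8p\Big).
\end{align*}
The last bracket decreases in $p$. It equals $\frac{52}{33}$ at $p=6$ and $\frac{56}{39}$ at $p=\frac{13}2$. So the second difference is also positive if $c\ge\frac12$ or $a\ge\frac1{20}$, and then $K_2(a,c+2)\ge K_3(a,c)$. In the remaining case $X_2(a,c+2)>0.146$ and $Y_2(a,c+2)\ge\frac18$, so
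\[
K_2(a,c+2)\ge7.6\,\big(0.95\cdot0.146+\tfrac a4\big)-1-2a>0.05-0.1a>0 .\qedhere
\]
\end{proof}

\subsubsection{Necessary and sufficient conditions}

\begin{theorem}\label{thm-main}
Let $a\ge0$ and $c=h^2/(\mu\Delta t)$.
\begin{enumerate}
\item For $d\in\{1,2,3\}$, the scheme is monotone on every mesh, for every velocity field with $\|b\|\le a$, if and only if $a<1$ and $K_d(a,c)\ge0$. Otherwise it fails to be monotone, for some such field, on the cube made of $2^d$ cells.
\item For $d\ge4$ and $\mathbf u=0$, the scheme is not monotone on the cube made of $2^d$ cells, for any $\Delta t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d\le3$ and $a<\frac34$. If $K_d(a,c)\ge0$, then Lemma \ref{lem-slice} gives $K_j(a,c+2(d-j))\ge0$ for $1\le j\le d$. By (R1) and Lemma \ref{lem-knot}, condition \eqref{local} holds, and Theorem \ref{thm-local} applies. If $K_d(a,c)<0$, then Lemma \ref{lem-knot} and Theorem \ref{thm-local} give a counterexample on the star of a knot.

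Since $X_d,Y_d\le\frac12$, we have $K_d\le4(1-a^2)-1-2a<0$ for $0.7\le a\le1$. The counterexample for $a=0.7$ serves for all larger $a$. This proves the first part.

Let $d\ge4$ and $a=0$. By \eqref{xi}, the ratios $\rho_m=\xi_m/\xi_{m-1}$, $2\le m\le d$, satisfy $\rho_m=m/(r_m-4(d-m)\rho_{m+1})$. Downward induction from $m=d$ gives
\[
\rho_m\le\frac{m}{2m+\frac32(d-m)}\le\frac12 .
\]
In particular $\rho_2\le\frac27$, so $1/X_d=r_1-4(d-1)\rho_2>2+\frac{33}{14}(d-1)>8$. Thus $K_d(0,c)=8X_d-1<0$, and we conclude as before.
\end{proof}

For $d\le3$ and $a<1$, the function $K_d$ decreases in $c$. So the condition reads $c\le c_d(a)$, where $c_d(a)$ is the positive zero of $K_d(a,\cdot)$. We put $c_d(a)=0$ if there is no such zero or if $a\ge1$. For $d=1$ the condition is $(c+2)(1+2a)\le8(1-a^2)$, and for $d=2$ it is \eqref{sharp2}. Without convection,
\begin{equation}\label{c0}
c_1(0)=6,\qquad c_2(0)=\tfrac34(\sqrt{33}-1)<3.56,\qquad 1.25<c_3(0)<1.26,
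\end{equation}
where $c_3(0)$ is the positive root of $2c^3+29c^2+61c-126$. Admissible time steps exist up to $a\approx0.651$, $0.314$ and $0.095$ for $d=1$, $2$ and $3$ respectively.

\subsection{Verification of the local condition: resolved velocity fields}

Let $0\le a\le1$ and $\kappa=1-a^2$. Put
\[
\rho=\sqrt{\tfrac9{16}+4\kappa},\qquad \lambda_\pm=\tfrac{11}4\pm\rho,\qquad w_\pm=\tfrac12\pm\tfrac3{8\rho},\qquad D(s)=s^2+\tfrac{11}2s+3 .
\]
For a function $f$ of $s$, define the average
\[
\langle f\rangle=\sum_{m=0}^{d-1}\binom{d-1}{m}w_+^mw_-^{d-1-m}f\big(c+m\lambda_++(d-1-m)\lambda_-\big),
\]
and set
\begin{equation}\label{Z}
Z_d(\kappa,c)=\frac{\langle1/D\rangle}{\langle(s+2)/D\rangle},\qquad
\hat c_d(a)=\sup\{c>0:\ 8Z_d(1-a^2,c)\ge1\},
\end{equation}
with $\sup\emptyset=0$.

\subsubsection{Constant velocity fields}

Let $b=(t,a,\dots,a)$ be constant with $|t|\le1$, and let $z=0$, $y=-2e_1$. Then $B_0$ is $c$ plus the Kronecker sum of the matrices $T(b_k)$. Solving a $3\times3$ system gives
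\[
(s+T(t))^{-1}(0,0)=\frac{s+2}{D(s)+4t^2},\qquad (s+T(t))^{-1}(0,-1)=\frac{2(1+t)}{D(s)+4t^2}.
\]
For $t=a$ the first entry equals $w_-/(s+\lambda_-)+w_+/(s+\lambda_+)$. Hence $e^{-\tau T(a)}(0,0)=w_-e^{-\tau\lambda_-}+w_+e^{-\tau\lambda_+}$. The eigenvalues of each $T(b_k)$ are positive, so
\[
B_0^{-1}=\int_0^\infty e^{-c\tau}\bigotimes_ke^{-\tau T(b_k)}\,d\tau,\qquad
B_0^{-1}(0,ie_1)=\big\langle(s+T(t))^{-1}(0,i)\big\rangle .
\]
As in \eqref{schur}, $J(0,y)=(1+t)B_0^{-1}(0,-e_1)/B_0^{-1}(0,0)$. Therefore
\begin{equation}\label{Jconst}
J(0,y)=2(1+t)^2\,\frac{\langle1/(D+4t^2)\rangle}{\langle(s+2)/(D+4t^2)\rangle}.
\end{equation}
In particular, $J=2Z_d(\kappa,c)$ when $t=0$.

Each path in \eqref{J} makes equally many steps $+e_k$ and $-e_k$, for every $k\ge2$. So, for any constant field, $J$ is a power series in the quantities $1-b_k^2$, $k\ge2$, with nonnegative coefficients. It follows that $Z_d$ is nondecreasing and convex in $\kappa$, and it decreases to zero as $c$ grows. Also $Z_d(1,c)=X_d(0,c)$ and $Z_d(0,c)=1/r_1$. Thus $8Z_d\ge1$ is equivalent to $c\le\hat c_d(a)$, and $\hat c_d(a)\le c_d(0)$.

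For $d=1$ we have $Z_1=1/(c+2)$. For $d=2$, put $p=c+4$ and $q=c+\frac{11}2$. Then $\langle f\rangle$ is the upper left entry of $f(R)$, where $R=\left(\begin{smallmatrix}c+7/2&-4\\-\kappa&c+2\end{smallmatrix}\right)$. The first row of $D(R)^{-1}$ is proportional to $(pq-4+4\kappa,\,8q)$, and the first column of $R+2$ is $(q,-\kappa)^T$. Hence $Z_2=\frac{pq-4+4\kappa}{q(pq-4-4\kappa)}$, and
\begin{equation}\label{cubic}
c\le\hat c_2(a)\iff\big(c-\tfrac52\big)\big(c^2+\tfrac{19}2c+18\big)\le4(1-a^2)\big(c+\tfrac{27}2\big).
\end{equation}
In particular $\hat c_2(a)\ge\hat c_2(1)=\frac52$.

\begin{lemma}\label{lem-const}
Let $d\in\{2,3\}$, $0\le a\le1$ and $c=\hat c_d(a)>0$. Let $b$ be constant with $\|b\|\le a$. For a pair $(z,y)$ with $y=z+2\sigma e_k$, put $t=-\sigma b_k$. Then
\[
4J(z,y)\ge(1+t)^2\big(1-\tfrac14t^2\big).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{Zj}
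8Z_j(\kappa,c+2(d-j))\ge1,\qquad 1\le j\le d .
\end{equation}
For $j=d$ this follows from the definition of $\hat c_d$. For $j=1$ it says $c+2d\le8$, which follows from \eqref{c0}. It remains to treat $d=3$, $j=2$. By \eqref{cubic} the claim is then
\[
\big(c-\tfrac12\big)\big((c+6)(c+\tfrac{15}2)-4\big)\le4\kappa\big(c+\tfrac{31}2\big).
\]
We may assume $\frac12<c<1.26$. In this range the second factor on the left is below $60$, so it suffices to prove $\kappa\ge\frac{15}{16}(c-\frac12)$. Write $1/X_3(0,c)=c+9-\nu$; then $0<\nu\le2.6$. Convexity in $\kappa$ gives
\[
\frac18\le Z_3(\kappa,c)\le\frac{1-\kappa}{c+9}+\frac{\kappa}{c+9-\nu}.
\]
Hence $\kappa\ge(c+1)(c+9-\nu)/(8\nu)\ge0.33(c+1)\ge\frac{15}{16}(c-\frac12)$, which proves \eqref{Zj}.

Now let $z$ have $j$ even coordinates, and apply (R1) and (R2). Replacing the transverse components of $b$ by $a$ does not increase $J$. So we may use \eqref{Jconst} in dimension $j$, with parameter $c+2(d-j)$. All points $s$ in that average satisfy $s\ge\frac65$. This is clear if $j<d$. If $j=d=2$, it follows from $c\ge\frac52$. If $j=d=3$, it follows from $2\lambda_-\ge\frac12(11-\sqrt{73})$.

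For $s\ge\frac65$ we have $D(s)\ge2(6-s)$. With $\gamma=1-t^2/4$, this gives
\[
\frac{8-\gamma(s+2)}{D+4t^2}=\frac{\gamma(6-s)+2t^2}{D+4t^2}\ge\gamma\,\frac{6-s}{D}.
\]
The average of the right side is nonnegative by \eqref{Zj}. Hence the quotient in \eqref{Jconst} is at least $\gamma/8$.
\end{proof}

\subsubsection{Sharp conditions for resolved fields}

\begin{theorem}\label{thm-smooth}
Let $d\in\{2,3\}$ and $a\ge0$, and let $\delta$ be given by \eqref{delta}.
\begin{enumerate}
\item The scheme is monotone on every mesh, for every constant field with $\|b\|\le a$, if and only if $a\le1$ and $c\le\hat c_d(a)$.
\item For a variable field with $\|b\|\le a\le1$, it is monotone if $c+55\delta\le\hat c_d(a)$. In particular, it is monotone if
\[
\frac{h^2}{\mu}\Big(\frac1{\Delta t}+28\,|\mathbf u|_1\Big)\le\hat c_d(a).
\]
\item For $d=2$ and $\|b\|\le1$, it is monotone if $c+9\delta\le\frac52$, and in particular under \eqref{simple}.
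\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 2.} Put $c_*=\hat c_d(a)$. By \eqref{c0} we have $\delta<\frac1{15}$, so Lemma \ref{lem-M} applies. Fix a pair $(z,y)$ with $y=z+2\sigma e_k$. For each $i$, let $[m_i-\delta_i,m_i+\delta_i]\subset[-a,a]$ be the smallest interval containing the values of $b_i$ on $I(z)$. Then $\delta_i\le\delta$. The constant field $\tilde b_i=m_i/(1-\delta_i)$ satisfies $|\tilde b_i|\le(a-\delta_i)/(1-\delta_i)\le a$, and
\begin{equation}\label{weights}
1\pm b_i(x)\ge(1-\delta)(1\pm\tilde b_i),\qquad x\in I(z).
\end{equation}
Let $\tilde J$ and $\tilde r$ correspond to $\tilde b$ and $c_*$. On $I(z)\setminus\{z\}$ we have $\tilde r\le c_*+\frac72d-\frac32<11$, so $r\le\tilde r-55\delta\le(1-5\delta)\tilde r$. Define $\eta$ by $1+\eta=(1-\delta)/(1-5\delta)$; then $0\le\eta\le\frac25$. Compare the terms of \eqref{J} one by one, and apply Lemma \ref{lem-const} with $t=-\sigma\tilde b_k$. This gives
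\[
4J\ge4(1-\delta)(1+\eta)\tilde J\ge(1-\delta)(1+\eta)f(t),\qquad
f(t)=1+2t+t^2\Big(1-\frac{(1+t)^2}4\Big).
\]
By \eqref{weights}, $-\sigma b_k(z)\le(1-\delta)t+\delta$, and so $4P(z,y)\le(1-\delta)(1+2t)+3\delta$. It is therefore enough to show that
\[
(1+\eta)f(t)-(1+2t)\ge\frac{3\delta}{1-\delta}=\frac{3\eta}{4(1+\eta)} .
\]
For $0\le t\le1$ the left side is at least $\eta$. For $-1\le t\le0$ it is at least
\[
\eta(1+2t)+\tfrac34(1+\eta)t^2\ge\frac{\eta(3-\eta)}{3(1+\eta)}\ge\frac{3\eta}{4(1+\eta)} .
\]
Thus \eqref{local} holds.

\emph{Part 1.} Sufficiency is the case $\delta=0$ of Part 2. If $a>1$, take a mesh of one cell and $b=ae_1$. A unit boundary datum on the downstream face produces the value $(1-a)/(c+2d)<0$ at the center. If $a\le1$ and $c>\hat c_d(a)$, take $b=(0,a,\dots,a)$. Then $J(0,-2e_1)=2Z_d<\frac14=P(0,-2e_1)$, and Theorem \ref{thm-local} applies.

\emph{Part 3.} Here $\delta\le\frac5{18}$, so Lemma \ref{lem-M} applies and $\sqrt{1-2\delta}\ge1-\frac54\delta$. For a pair with $y=z+2\sigma e_k$, put $t=-\sigma b_k(z)$ and $v=1+2t=4P(z,y)$. We may assume $v>0$. The shortest path in \eqref{J} gives
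\begin{align*}
\Big(c+\frac{11}2\Big)\frac JP&\ge\frac{8(1+t)(1+t-\delta)}{v}=2\Big(v+2-2\delta+\frac{1-2\delta}v\Big)\\
&\ge4-4\delta+4\sqrt{1-2\delta}\ge8-9\delta\ge c+\frac{11}2 .
\end{align*}
So \eqref{local} holds.
\end{proof}

Part 1 with $\hat c_2(1)=\frac52$ shows that the constants $1$ and $\frac52$ in \eqref{simple} are optimal. In three dimensions, $\hat c_3(a)$ is positive up to $a\approx0.777$. Table \ref{table} compares the conditions.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
cell P\'eclet number $a$ & $0$ & $1/20$ & $1/6$ & $1/4$ & $1/2$ & $1$\\
\hline
2D, condition \eqref{SZ} from \cite{SZ} & 2.50 & 1.75 & 0.33 & -- & -- & --\\
2D, arbitrary fields, $c_2(a)$ & 3.55 & 2.81 & 1.40 & 0.57 & -- & --\\
2D, constant fields, $\hat c_2(a)$ & 3.55 & 3.55 & 3.53 & 3.50 & 3.33 & 2.50\\
\hline
3D, arbitrary fields, $c_3(a)$ & 1.25 & 0.55 & -- & -- & -- & --\\
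3D, constant fields, $\hat c_3(a)$ & 1.25 & 1.24 & 1.20 & 1.13 & 0.76 & --\\
\hline
\end{tabular}
\caption{Largest value of $h^2/(\mu\Delta t)$ allowed by each condition, rounded down. A dash means that the condition allows no time step.}
\label{table}
\end{table}

\subsection{Sharpness on a fixed mesh}

The counterexamples above live on small meshes. By Theorem \ref{thm-local}, the thresholds are also exact on any given mesh with an interior knot, if the maximum principle is required on all its submeshes. The next result shows, for the two-dimensional heat equation, that almost nothing is gained by requiring it only on the whole mesh.

\begin{theorem}\label{thm-fixed}
Let $d=2$ and $\mathbf u=0$. On every rectangular mesh with at least two cells in each direction, the scheme is monotone if $\mu\Delta t/h^2\ge(\sqrt{33}+1)/24=0.2810\ldots$, and it is not monotone if $\mu\Delta t/h^2\le0.28$.
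\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{thm-main}.

Monotonicity for $c$ implies monotonicity for $0<c'<c$. Indeed, write the solution of $A\phi=f$ with boundary data $g$ as $Gf+Hg$, where $G,H\ge0$ and $cG\mathbf 1\le\mathbf 1$. The problem for $c'$ is $\phi=Gf+Hg+(c-c')G\phi$, which is solved by a nonnegative Neumann series. So it suffices to rule out monotonicity for $c=\frac{25}7$.

Assume it holds, and place the lower left corner of the mesh at the origin. Let $\phi\ge0$ be the solution with zero source and unit boundary datum at $(0,2)$. Put $p=c+4=\frac{53}7$ and $q=c+\frac{11}2$.

For an interior knot $z$, let $\Sigma_1$, $\Sigma_2$, $\Sigma_3$, $\Sigma_4$ be the sums of $\phi$ over the nodes whose offsets from $z$ are, up to signs and order, $(1,0)$, $(1,1)$, $(2,0)$, $(2,1)$. The equations on $I(z)$ give
\[
(c+7)\phi(z)=2\Sigma_1-\tfrac14\Sigma_3,\qquad q\Sigma_1=4\phi(z)+\Sigma_3+4\Sigma_2-\tfrac14\Sigma_4,\qquad p\Sigma_2=2\Sigma_1+\Sigma_4 .
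\]
Since $q-8/p=8+\frac{11}{742}$, elimination yields
\[
C\phi(z)+\tfrac{11}{742}\Sigma_3=\tfrac{118}{53}\Sigma_4,\qquad C=4(c+7)(q-8/p)-32>306 .
\]
Hence $\phi(z)\le\Sigma_4/137$. At $z=(2,2)$ we have $\Sigma_3\ge1$, so
\begin{equation}\label{lower}
\Sigma_4\ge\tfrac{11}{1652}>0.0066\qquad\text{at }z=(2,2).
\end{equation}

Now let $e$ be an interior edge center, that is, a node with one odd coordinate. Eliminate the two adjacent cell centers from its equation. Since $q-4/p>8.5$, $\frac2p-\frac14<0.02$ and $\frac2p<0.27$, we get
\begin{equation}\label{edge}
8.5\,\phi(e)\le\phi(z')+\phi(z'')+0.02\sum_{\rm opposite}\phi+0.27\sum_{\rm lateral}\phi .
\end{equation}
Here $z',z''$ are the ends of the edge. The two opposite nodes are the centers of the parallel edges of the adjacent cells. The four lateral nodes are $e+(\pm1,\pm1)$.

Let $m$ be the maximum of $\phi$ over edge centers, $m'$ the maximum over edge centers other than $(1,2)$, and $\nu$ the maximum over interior knots. The only interior edge ending at $(0,2)$ has center $(1,2)$. Thus
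\[
\nu\le\frac{m+7m'}{137},\qquad 8.5m\le1+2\nu+1.12m,\qquad 8.5m'\le2\nu+0.27m+0.85m' .
\]
Using $m'\le m$, these give in turn $m<0.138$, $m'<0.0053$ and $\nu<0.0013$.

In $\Sigma_4$ at $z=(2,2)$, only the nodes $(4,1)$, $(4,3)$, $(1,4)$, $(3,4)$ can contribute. None of them has $(1,2)$ as a lateral node. By \eqref{edge}, each value is at most $(2\nu+0.02m+1.12m')/8.5<0.0014$. So $\Sigma_4<0.0056$, contradicting \eqref{lower}.
\end{proof}

\section{The generalized Allen-Cahn equation}\label{sec-ac}

Assume that $F\in C^2[-\beta,\beta]$, that $F'(\pm\beta)=0$, and that $F''$ attains a positive maximum over $[-\beta,\beta]$ at $\beta$. This covers $F(\phi)=\frac14(\phi^2-1)^2$, with $\beta=1$, and the logarithmic double well energy. Put $\tau=\Delta t/(1+S\Delta t)$, and form $\bar L$ with $\tau$ in place of $\Delta t$. As noted in \cite{SZ}, the fourth order discretization of \eqref{imex} is then
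\begin{equation}\label{acscheme}
\bar L\phi^{n+1}=\Phi(\phi^n)\ \text{ at interior nodes},\qquad \phi^{n+1}=g^{n+1}\ \text{ at boundary nodes},
\end{equation}
where $\Phi(s)=s-\frac\tau\varepsilon F'(s)$. We call the step \emph{bound-preserving} if it is uniquely solvable and $|\phi^{n+1}|\le\beta$ whenever $|\phi^n|\le\beta$ and $|g^{n+1}|\le\beta$. The sufficiency part of the next lemma is the argument of \cite{STY,SZ}.

\begin{lemma}\label{lem-ac}
The step \eqref{acscheme} is bound-preserving if and only if $\bar L$ is monotone and $\tau F''(\beta)\le\varepsilon$.
\end{lemma}

\begin{proof}
If $\tau F''(\beta)\le\varepsilon$, then $\Phi$ is nondecreasing and fixes $\pm\beta$, so it maps $[-\beta,\beta]$ into itself. If $\bar L$ is monotone, each value of $\phi^{n+1}$ is a convex combination of values of $\Phi(\phi^n)$ and $g^{n+1}$. This proves sufficiency.

Conversely, suppose that a row of $\bar L^{-1}$ has a negative entry. Its entries sum to $1$, so their absolute values sum to more than $1$. Data $\pm\beta$ with the signs of this row then produce a value larger than $\beta$.

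Finally, suppose that $\bar L$ is monotone and $\tau F''(\beta)>\varepsilon$. Then $\Phi'(\beta)<0$, so $\Phi(s)>\beta$ for some $s$ slightly below $\beta$. For $\phi^n\equiv s$ and $g^{n+1}\equiv\beta$, the vector $\phi^{n+1}-\beta$ is nonnegative and nonzero.
\end{proof}

Combining this lemma with Theorems \ref{thm-main} and \ref{thm-smooth}, we obtain the exact range of time steps.

\begin{theorem}\label{thm-ac}
Let $d\le3$, $a\ge0$ and $S\ge0$. The step \eqref{acscheme} is bound-preserving on every mesh, for every velocity field with $\|b\|\le a$, if and only if $c_d(a)>0$ and
\[
\frac{h^2}{\mu\,c_d(a)}\le\frac{\Delta t}{1+S\Delta t}\le\frac{\varepsilon}{F''(\beta)} .
\]
For $d\in\{2,3\}$, $a\le1$ and constant fields, the same equivalence holds with $\hat c_d(a)$ in place of $c_d(a)$. For variable fields the step is bound-preserving if $\tau F''(\beta)\le\varepsilon$ and Part 2 or Part 3 of Theorem \ref{thm-smooth} applies with $\tau$ in place of $\Delta t$.
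\end{theorem}

\begin{rmk}
For a general $F\in C^2[-\beta,\beta]$ with $F'(\pm\beta)=0$, the sufficient conditions remain valid with $\max F''$ in place of $F''(\beta)$. They also hold for periodic boundary conditions, since the minimum argument in Theorem \ref{thm-local} is unchanged. With $F=0$ they give the maximum principle for the vorticity scheme of \cite[Section 5]{SZ}, however the velocity is computed from the stream function.
\end{rmk}

\section{Concluding remarks}\label{sec-remark}

We have characterized the time steps and cell P\'eclet numbers for which the fourth order $Q^2$ scheme is monotone on all uniform meshes, both for arbitrary and for constant velocity fields. Three is the largest dimension in which this is possible. For resolved two-dimensional flows, the gain from second to fourth order costs a lower bound on the time step but no reduction of the P\'eclet range.

The necessity statements concern the full matrix $\bar L$, as does the main theorem of \cite{SZ}, and so they allow arbitrary Dirichlet data. If only zero boundary data or periodic conditions are considered, we prove sufficiency but do not claim necessity. The threshold on one prescribed large mesh has been bracketed only in the setting of Theorem \ref{thm-fixed}. The coefficients of $\delta$ in Theorem \ref{thm-smooth} have not been optimized.

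\end{document}
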